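# Lines and Bott Vanishing on a Fano Manifold of High Index

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

A complex projective manifold $X$ of dimension $n$ satisfies *Bott vanishing* if
$$H^q(X,\Omega_X^p\otimes A)=0$$
for all $q>0$, all $p\geq 0$ and all ample line bundles $A$. Bott proved this for $\mathbb P^n$, and it holds for every toric manifold (see [2]). Some non-toric Fano manifolds also satisfy it, but the known examples have Picard number at least two [12]. The following question arose in the study of endomorphisms of Fano manifolds (see [5] and [10]).

**Question.** *Is $\mathbb P^n$ the only $n$-dimensional Fano manifold of Picard number one that satisfies Bott vanishing?*

The answer is positive for threefolds and for fourfolds of index greater than one ([5], [10], [12]). Bott vanishing fails on quadrics of dimension at least three and on Grassmannians other than projective spaces [11]. Further homogeneous spaces are treated in [2] and [1]. These results rest on a classification or on an explicit description of the manifold.

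Write $-K_X=rH$, where $r$ is the index of $X$ and $H$ is the fundamental divisor. If $r>n/2+1$, then $X$ has Picard number one [13], but the classical classifications of such manifolds stop at $r=n-2$. We answer the Question in this range, in every dimension, under one assumption on $|H|$. The assumption holds whenever $|H|$ is base point free.

**Theorem 2.1.** *Let $X$ be an $n$-dimensional Fano manifold of index $r>n/2+1$, and suppose that $|H|$ defines a generically finite rational map. If*
$$H^q(X,\Omega_X^p(H))=H^q(X,\Omega_X^p(2H))=0\qquad\text{for all } q>0,\ p\geq 0, \tag{0.1}$$
*then $X\cong\mathbb P^n$.*

The theorem fails for $r=n/2+1$, as $\mathbb P^a\times\mathbb P^a$ shows. It has the following projective form.

**Corollary 2.5.** *Let $X\subset\mathbb P^N$ be an $n$-dimensional submanifold whose Picard group is generated by the hyperplane class. Suppose that the lines of $X$ through a general point form a family of dimension at least $(n-1)/2$. Then $X$ satisfies Bott vanishing if and only if it is a linear subspace.*

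We do not settle the Question in full. For smaller index, or without the assumption on $|H|$, we obtain only the criteria of Theorem 1.4 and Corollary 1.5.

The proof compares two computations. First, restriction to a line forces a twisted differential form to vanish on certain tangent vectors and tangent planes. When there are enough lines, this gives $H^0(\Omega_X^p(H))=0$ for $p\geq1$ and $H^0(\Omega_X^p(2H))=0$ for $p\geq 2$. Under (0.1), the corresponding Euler characteristics vanish too. Second, Riemann–Roch gives a linear relation among these Euler characteristics in which the index appears. The relation forces $r=n+1$, and a theorem of Kobayashi and Ochiai [6] then identifies $X$.

The Riemann–Roch computation is a twisted form of an identity of Libgober and Wood [8]. The facts about tangent directions of lines are due to Hwang and Mok ([3], [4]) and use Zak's theorem on tangencies [14]. Our contribution is the relation in Proposition 1.2 and its application, through these facts, to Bott vanishing.

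In §1 we prove the relation and deduce a characterization of $\mathbb P^n$ valid for any index. In §2 we prove Theorem 2.1.

We work over $\mathbb C$. We write $\mathcal F(k)$ for $\mathcal F\otimes\mathcal O_X(kH)$, $h$ for $c_1(H)$, and $c_i$ for $c_i(T_X)$. Cohomology classes of top degree are identified with numbers. For a vector space $V$, $\mathbb P(V)$ is the space of lines in $V$. The line bundle of degree $a$ on $\mathbb P^1$ is denoted by $\mathcal O(a)$.

## §1. A Numerical Characterization of Projective Space

In this section $X$ is a Fano manifold of dimension $n\geq2$ with $-K_X=rH$, where $H$ is ample. There is no assumption on its Picard number. For integers $k$ and $j\geq0$, put
$$m_j(k)=\sum_{p=0}^n(-1)^p\Big(p-\frac n2\Big)^j\chi\big(\Omega_X^p(k)\big).$$
For $k=0$, the last formula of the next lemma is the Libgober–Wood identity [8].

**Lemma 1.1.** *For every integer $k$,*
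$$m_0(k)=c_n,\qquad m_1(k)=-k\,c_{n-1}h,\qquad m_2(k)=k^2c_{n-2}h^2+\frac{c_1c_{n-1}}6+\frac{n\,c_n}{12}.$$

*Proof.* Let $x_1,\dots,x_n$ be the Chern roots of $T_X$, and let $z$ be a variable. The Hirzebruch–Riemann–Roch theorem gives
$$\sum_{j\geq0}m_j(k)\frac{z^j}{j!}=\int_Xe^{kh}\prod_{i=1}^n\frac{x_i\,(e^{-z/2}-e^{z/2-x_i})}{1-e^{-x_i}}. \tag{1.1}$$
The factor belonging to a root $x$ equals
$$x\cosh\frac z2-x\coth\frac x2\,\sinh\frac z2
= x-\Big(1+\frac{x^2}{12}+O(x^4)\Big)z+\frac x8z^2+O(z^3).$$

We multiply these factors and discard classes of degree greater than $n$. The coefficient of $z^0$ is $c_n$, and that of $z^1$ is $-c_{n-1}$. The coefficient of $z^2$ is
$$\frac n8c_n+\sum_{i<j}\Big(1+\frac{x_i^2+x_j^2}{12}\Big)\prod_{l\neq i,j}x_l
=\frac n8c_n+c_{n-2}+\frac{c_1c_{n-1}-nc_n}{12}.$$
Substitution in (1.1) gives the three formulas. ∎

**Proposition 1.2.** *Suppose that $\chi(\Omega_X^p(1))=0$ for all $p\geq1$. Then*
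$$\sum_{p=2}^n(-1)^p\binom p2\chi\big(\Omega_X^p(2)\big)=\frac{n(n+1-r)}8\,h^0(X,H). \tag{1.2}$$

*Proof.* Put $e=h^0(X,H)$. By Kodaira vanishing, $e=\chi(\mathcal O_X(1))$. Only the term $p=0$ contributes to $m_j(1)$, so
$$m_0(1)=e,\qquad m_1(1)=-\frac{ne}2,\qquad m_2(1)=\frac{n^2e}4.$$
Lemma 1.1 gives $c_n=e$ and $c_{n-1}h=ne/2$. Since $c_1=rh$, it also gives
$$m_2(0)=\frac r6\cdot\frac{ne}2+\frac{ne}{12}=\frac{n(r+1)e}{12}.$$
The dependence on $k$ in Lemma 1.1 now determines the values at $k=2$:
$$m_0(2)=e,\qquad m_1(2)=-ne,\qquad m_2(2)=4m_2(1)-3m_2(0)=n^2e-\frac{n(r+1)e}4.$$

Finally,
$$p(p-1)=\Big(p-\frac n2\Big)^2+(n-1)\Big(p-\frac n2\Big)+\frac{n(n-2)}4.$$
Hence twice the left side of (1.2) is
$$m_2(2)+(n-1)m_1(2)+\frac{n(n-2)}4m_0(2)=\frac{n(n+1-r)}4\,e.\qquad ∎$$

We next use rational curves to control the terms of (1.2). A *line through* $x\in X$ is a morphism $f:\mathbb P^1\to X$ with $f(0)=x$ and $f^*\mathcal O_X(1)\cong\mathcal O(1)$. It is *free* if $f^*T_X$ has no summand of negative degree.

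For a free line $f$, let $E_f\subset f^*T_X$ be the sum of the summands of positive degree. Put
$$\alpha_f=f'(0)\in T_xX,\qquad P_f=(E_f)_0\subset T_xX.$$
The space of lines through $x$ is smooth at $f$, with tangent space $H^0(f^*T_X\otimes\mathcal O(-1))$ of dimension $r$ ([7], II.1.7). The differential of the map $f\mapsto\alpha_f$ sends a section of $f^*T_X$ vanishing at $0$ to its derivative at $0$. Therefore
$$P_f\ \text{is the image of the differential of}\ f\mapsto\alpha_f. \tag{1.3}$$

Letting $f$ range over the free lines through $x$, define
$$W_x=\operatorname{span}\{\alpha_f\}\subset T_xX,\qquad
B_x=\operatorname{span}\{\alpha_f\wedge v : v\in P_f\}\subset\Lambda^2T_xX.$$
By (1.3), each $P_f$ lies in $W_x$. Thus $B_x\subset\Lambda^2W_x$.

**Lemma 1.3.** *Suppose that $B_x=\Lambda^2T_xX$ for a general point $x\in X$. Then*

1. *$H^0(X,\Omega_X^p(1))=0$ for $p\geq1$;*
2. *$H^0(X,\Omega_X^p(2))=0$ for $p\geq2$.*

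*Proof.* Let $f$ be a free line through a general point $x$. For every $j$, all summands of $f^*(\Omega_X^j(k))$ have degree at most $k$.

Let $\eta\in H^0(\Omega_X^p(1))$ with $p\geq 1$. Contracting $\eta$ with $df:\mathcal O(2)\to f^*T_X$ gives a homomorphism
$$\mathcal O(2)\longrightarrow f^*\big(\Omega_X^{p-1}(1)\big).$$
It is zero for degree reasons. So the contraction of $\eta(x)$ with every $\alpha_f$ vanishes. Since $B_x\subset\Lambda^2W_x$ and $n\geq2$, the hypothesis implies $W_x=T_xX$. Hence $\eta(x)=0$, and so $\eta=0$.

Let $\eta\in H^0(\Omega_X^p(2))$ with $p\geq 2$. Contracting with $df$ and then with $E_f$ gives
$$\mathcal O(2)\otimes E_f\longrightarrow f^*\big(\Omega_X^{p-2}(2)\big).$$
All summands of the source have degree at least three, so this map is zero as well. Thus the contraction of $\eta(x)$ with every element of $B_x=\Lambda^2T_xX$ vanishes. Again $\eta=0$. ∎

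Recall the theorem of Kobayashi and Ochiai [6]: if $-K_X=rH$ with $H$ ample, then $r\leq n+1$, with equality only for $X\cong\mathbb P^n$.

**Theorem 1.4.** *Suppose that $H^0(X,H)\neq0$ and that $B_x=\Lambda^2T_xX$ for a general point $x\in X$. If (0.1) holds, then $X\cong\mathbb P^n$.*

*Proof.* By (0.1) and Lemma 1.3(1), $\chi(\Omega_X^p(1))=0$ for $p\geq1$. So Proposition 1.2 applies. By (0.1) and Lemma 1.3(2), the left side of (1.2) is zero. Since $h^0(X,H)>0$, we get $r=n+1$. ∎

One way to verify the hypothesis on $B_x$ is through second derivatives.

**Corollary 1.5.** *Suppose that $H^0(X,H)\ne0$ and that (0.1) holds. Suppose also that through a general point $x$ there is a free line at which the map $f\mapsto\alpha_f$ and its derivatives of order at most two span $T_xX$. Then $X\cong\mathbb P^n$.*

*Proof.* The spanning condition holds on a nonempty open set $U$ of free lines through $x$. In particular, the vectors $\alpha_f$ with $f\in U$ span $T_xX$.

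Let $\omega\in\Lambda^2T_x^*X$ annihilate $B_x$. By (1.3), $\omega(\alpha,\alpha')=0$ along every holomorphic arc in $U$. Differentiating gives $\omega(\alpha,\alpha'')=0$. The spanning condition then gives $\alpha_f\in\ker\omega$ for all $f\in U$. Hence $\omega=0$, and Theorem 1.4 applies. ∎

## §2. Fano Manifolds of High Index

**Example.** Let $X=\mathbb P^a\times\mathbb P^a$ and $H=\mathcal O(1,1)$. Then $X$ satisfies Bott vanishing, and $r=a+1=n/2+1$. The only nonzero term on the left of (1.2) is $h^0(\Omega_X^2(2))$, and both sides equal $a^2(a+1)^2/4$. So the inequality in the theorem below must be strict.

Both twists in (0.1) are needed. By [11], the only nonzero group $H^q(\Omega^p(k))$ with $q,k>0$ on the quadric $Q^3$ is $H^1(\Omega^2(1))\cong\mathbb C$. On $Q^4$ it is $H^1(\Omega^3(2))\cong\mathbb C$. For $Q^4$, both sides of (1.2) equal $3$.

**Theorem 2.1.** *Let $X$ be an $n$-dimensional Fano manifold of index $r>n/2+1$, and suppose that $|H|$ defines a generically finite rational map. If (0.1) holds, then $X\cong\mathbb P^n$.*

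By the theorem of Kobayashi and Ochiai we may assume $r\leq n$, so that $n\geq3$ and $r\geq3$. By Wiśniewski's theorem [13], a Fano manifold of index greater than $n/2+1$ has Picard number one.

We shall verify the hypothesis of Theorem 1.4. We first show that the tangent directions of the lines through a general point form a smooth irreducible variety. Zak's theorem then gives $B_x=\Lambda^2W_x$. Finally, $W_x=T_xX$ because the Picard number is one. For very ample $H$, these steps go back to [3] and [4].

Let $\varphi:X\dashrightarrow\mathbb P^N$ be the map defined by $|H|$.

**Lemma 2.2.** *Let $x\in X$ be general. There are lines through $x$, and each of them satisfies $\alpha_f\neq0$ and*
$$f^*T_X\cong\mathcal O(2)\oplus\mathcal O(1)^{\oplus(r-2)}\oplus\mathcal O^{\oplus(n+1-r)}. \tag{2.1}$$
*The points $[\alpha_f]$ form a smooth irreducible projective variety $\mathcal C_x\subset\mathbb P(T_xX)$ of dimension $r-2$. Its affine tangent space at $[\alpha_f]$ is $P_f$.*

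*Proof.* By Mori's theorem ([9]; [7], V.1.6), every point of $X$ lies on a rational curve $C$ with $-K_X\cdot C\leq n+1$. Since $n+1<2r$, such a curve has $H\cdot C=1$. So there are lines through $x$. As $x$ is general, all of them are free ([7], II.3.11), and $\varphi$ is an embedding on an analytic neighborhood of $x$.

Let $f$ be a line through $x$. The sections of $H$ vanishing at $x$ generate the maximal ideal of $x$ in a local trivialization. One of them therefore pulls back to a nonzero section of $\mathcal O(1)$ vanishing at $0$. Together with a section that does not vanish at $x$, it gives a basis of $H^0(\mathcal O(1))$. Hence $f$ avoids the base locus of $|H|$, and $\varphi\circ f$ embeds $\mathbb P^1$ as a straight line. In particular $\alpha_f\neq0$.

The differential of $\varphi$ gives an injection of sheaves
$$f^*T_X\longrightarrow(\varphi\circ f)^*T_{\mathbb P^N}\cong\mathcal O(2)\oplus\mathcal O(1)^{\oplus(N-1)}.$$
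So $f^*T_X$ has no summand of degree above two, and at most one of degree two. It contains $T_{\mathbb P^1}$, has degree $r$, and has no negative summand. This proves (2.1).

Let $M_x$ be the space of lines through $x$ modulo the two-dimensional group $\operatorname{Aut}(\mathbb P^1,0)$. It is smooth of pure dimension $r-2$. It is projective, because a curve of $H$-degree one cannot degenerate to a reducible or multiple cycle ([7], II.2). Consider
$$\tau:M_x\longrightarrow\mathbb P(T_xX),\qquad \tau([f])=[\alpha_f].$$
By (2.1), $\dim P_f=r-1$. So (1.3) shows that $\tau$ is an immersion with affine tangent space $P_f$.

Suppose that $\tau([f])=\tau([g])$. Then $\varphi\circ f$ and $\varphi\circ g$ parametrize the same straight line. After a change of parameter fixing $0$, they are equal. Since $\varphi$ is injective near $x$, the maps $f$ and $g$ agree near $0$, hence everywhere. Thus $\tau$ is an embedding.

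Finally, $2(r-2)\geq n-1$, so any two components of $\mathcal C_x=\tau(M_x)$ meet in $\mathbb P^{n-1}$. Since $\mathcal C_x$ is smooth, it is irreducible. ∎

We use Zak's theorem on tangencies in the following form ([14], Chapter I). Let $\mathcal C\subset\mathbb P(W)$ be a smooth irreducible projective variety of dimension $d$ which spans $\mathbb P(W)$. Let $\Lambda\subsetneq\mathbb P(W)$ be a linear subspace of dimension $l\geq d$. Then the set of points of $\mathcal C$ whose embedded tangent space lies in $\Lambda$ has dimension at most $l-d$.

The next lemma is taken from [3], §2. We include its proof, since it explains the bound on the index.

**Lemma 2.3.** *Let $\mathcal C\subset\mathbb P(W)$ be as above, and let $\widehat{\mathcal C}\subset W\setminus\{0\}$ be the cone over it. If $2d+2>\dim W$, then the bivectors $\alpha\wedge v$, with $\alpha\in\widehat{\mathcal C}$ and $v\in T_\alpha\widehat{\mathcal C}$, span $\Lambda^2W$.*

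*Proof.* Suppose that a nonzero form $\omega\in\Lambda^2W^*$ annihilates all these bivectors. Then the one-form $\omega(\alpha,d\alpha)$ vanishes on $\widehat{\mathcal C}$. Taking its exterior derivative, we see that every tangent space $T_\alpha\widehat{\mathcal C}$ is isotropic for $\omega$.

Put $w=\dim W$ and $K=\ker\omega$, and let $2s>0$ be the dimension of $W/K$. Let $\pi:\widehat{\mathcal C}\to W/K$ be the projection, and let $m$ be its generic rank. The image of each tangent space is isotropic in the symplectic space $W/K$, so $m\leq s$. Since $\widehat{\mathcal C}$ is a cone spanning $W$, we have $m\geq1$.

Choose $\alpha\in\widehat{\mathcal C}$ general. Then $\pi(\alpha)$ is a nonzero smooth point of the closure of $\pi(\widehat{\mathcal C})$, and $d\pi_\alpha$ maps onto the tangent space there. Consequently the subspace
$$V=T_\alpha\widehat{\mathcal C}+K$$
contains $T_\beta\widehat{\mathcal C}$ for every $\beta$ in the fiber $F=\pi^{-1}(\pi(\alpha))$. Moreover,
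$$\dim V=w-2s+m\leq w-m<w.$$

The fiber $F$ has dimension $d+1-m$. It maps injectively to $\mathcal C$, because $\pi(\alpha)\neq0$. Zak's theorem, applied to $\mathbb P(V)$, gives
$$d+1-m\leq(w-m-1)-d.$$
Thus $2d+2\leq w$, contrary to the hypothesis. ∎

On a dense Zariski open subset of $X$, the spaces $W_x$ form a subbundle $W\subset T_X$. The Lie bracket of vector fields induces the Frobenius tensor
$$\Phi_x:\Lambda^2W_x\longrightarrow T_xX/W_x.$$
We need the following result of Hwang and Mok ([4]; see also [3], §2).

**Proposition 2.4** (Hwang–Mok). *Let $X$ be a Fano manifold of Picard number one with a covering family of rational curves of minimal degree. For general $x$, let $\widehat{\mathcal C}_x\subset T_xX$ be the cone of tangent vectors to the members through $x$. Suppose that it is irreducible, and let $W_x$ be its span. Then:*

1. *$\Phi_x(\alpha\wedge v)=0$ for general $\alpha\in\widehat{\mathcal C}_x$ and all $v\in T_\alpha\widehat{\mathcal C}_x$;*
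2. *if $W\neq T_X$, then $W$ is not integrable.*

**Proof of Theorem 2.1.** Let $x\in X$ be general. By Lemma 2.2, $\mathcal C_x$ is smooth and irreducible of dimension $d=r-2$. It spans $\mathbb P(W_x)$ by definition. Since
$$2d+2=2r-2>n\geq\dim W_x,$$
Lemma 2.3 gives
$$B_x=\Lambda^2W_x. \tag{2.2}$$

The space $M_x\cong\mathcal C_x$ is irreducible, so the lines through $x$ belong to a single covering family. This family has minimal degree. By (2.2) and Proposition 2.4(1), $\Phi_x=0$ for general $x$. So $W$ is integrable, and Proposition 2.4(2) gives $W=T_X$.

Now (2.2) reads $B_x=\Lambda^2T_xX$. Also $H^0(X,H)\neq0$, by the assumption on $|H|$. Theorem 1.4 shows that $X\cong\mathbb P^n$. ∎

**Corollary 2.5.** *Let $X\subset\mathbb P^N$ be an $n$-dimensional submanifold whose Picard group is generated by the hyperplane class. Suppose that the lines of $X$ through a general point form a family of dimension at least $(n-1)/2$. Then $X$ satisfies Bott vanishing if and only if it is a linear subspace.*

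*Proof.* A linear subspace satisfies Bott vanishing by Bott's theorem.

For the converse, let $H$ be the hyperplane class and write $-K_X=rH$. The lines through a general point are free, so they form a family of dimension $r-2$. Hence $r\geq(n+3)/2$, and $X$ is a Fano manifold to which Theorem 2.1 applies. If $X$ satisfies Bott vanishing, then $X\cong\mathbb P^n$. Since $H$ generates the Picard group, the embedding is linear. ∎
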